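\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\ACA}{\mathsf{ACA}}
\newcommand{\WO}{\mathsf{WO}}
\newcommand{\LO}{\mathsf{LO}}
\newcommand{\Dil}{\mathsf{Dil}}
\newcommand{\KB}{\mathsf{KB}}
\newcommand{\CK}{\mathsf{CK}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\lag}{\langle}
\newcommand{\rag}{\rangle}
\newcommand{\lr}{\leftrightarrow}

\title{Proof-theoretic dilator and diagonalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
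Jeon showed that the value of the proof-theoretic dilator of a theory at a suitable non-recursive well-order is a proof-theoretic ordinal relative to a $\Sigma^1_2$-singleton real. We give a short proof of this theorem, in which one diagonalization replaces both the implicational predilator and the embedding into it. The proof uses nothing about a genedendron beyond the logical form of the definition it provides, and it yields the application to the hyperjump without $\beta$-logic.
\end{abstract}

\maketitle

\section{Introduction}

Since Gentzen's consistency proof for Peano arithmetic, the strength of a theory $T$ has been measured by the well-orders it recognizes. The supremum $|T|_{\Pi^1_1}$ of the ordertypes of its provably well-founded recursive orders reflects the $\Pi^1_1$-theorems of $T$. Girard's $\Pi^1_2$-proof theory \cite{Girard} goes one quantifier higher by trading well-orders for \emph{dilators}, which are uniform transformations of well-orders. Aguilera and Pakhomov attached a \emph{proof-theoretic dilator} $|T|_{\Pi^1_2}$ to every $\Pi^1_2$-sound $T$, and identified its values at recursive arguments:

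\begin{theorem}[Aguilera and Pakhomov {\cite[Theorem 9]{AP}}] \label{thm:AP}
If $T\supseteq\ACA_0$ is $\Pi^1_2$-sound, then $|T|_{\Pi^1_2}(\alpha)=|T+\WO(\alpha)|_{\Pi^1_1}$ for every recursive well-order $\alpha$.
\end{theorem}

Coming from another direction, Pohlers \cite{Pohlers} assigned non-recursive ordinals to theories by carrying out ordinal analysis over expansions of $\bbN$. Jeon \cite{Jeon} related the two approaches through the ordinal $|T|_{\Pi^1_1[R]}$, which counts orders recursive in a $\Sigma^1_2$-singleton $R$. The real $R$ is presented by a \emph{genedendron}, a functorial family of trees each of whose infinite branches computes $R$. The main theorem of \cite{Jeon} is the following:

\begin{theorem}[Jeon {\cite[\S7]{Jeon}}] \label{thm:main}
Suppose that $T\supseteq\ACA_0$ is $\Pi^1_2$-sound, that a recursive locally well-founded genedendron $(D,\varrho)$ generates $R$, and that $(D,\varrho)$ is a locally well-founded genedendron provably in $T$. Then
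\[
    |T|_{\Pi^1_2}(\alpha)=|T[R]+\WO(\alpha)|_{\Pi^1_1[R]}
\]
for every $R$-recursive well-order\footnote{The introduction of \cite{Jeon} has `well-order' here, and \S7 has `linear order.' The right-hand side is defined only for well-orders.} $\alpha$ for which $D_\alpha$ is ill-founded.
\end{theorem}

The aim of this paper is a simpler proof of Theorem~\ref{thm:main}. The argument consists of Section~\ref{sec:diag} and the proof of Theorem~\ref{thm:general}. We take only definitions from \cite{Jeon}. The results we quote in the proof are the Kleene normal form theorem and the description of $|T|_{\Pi^1_2}$ as the sum of the provable dilators of $T$.

\subsection{Where does the dilator come from?}
The inequality $\le$ in Theorem~\ref{thm:main} is easy. For $\ge$, we are given an $R$-recursive order $b(R)$ that is provably well-founded in $T[R]+\WO(\alpha)$, and we need a $T$-provable dilator $F$ with $b(R)\le F(\alpha)$.

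The only earlier proof we know is that of \cite[\S7]{Jeon}, which extends the implicational predilator of \cite[Lemma 8]{AP}. It builds a tree that searches at once for a branch of $D_X$, a descending sequence in $b(R)$, and an embedding of $\alpha$ into $X$. Both orders have to be evaluated on the finite part of $R$ that a node has revealed. A case analysis then determines when the tree gives a dilator, and an embedding of $b(R)$ into its Kleene--Brouwer order is constructed by recursion and verified by induction.

None of these steps occurs below. We fix a list $F_0,F_1,\dots$ of predilators, independent of $T$, $D$, $\alpha$ and $b$, whose ill-foundedness detects $\Sigma^1_1$-properties of well-orders. Then we pick an $F_e$ that detects the following property of $X$:
\begin{quote}
    $X$ generates $R$, $X$ is the order $\alpha$ computed from $R$, and $F_e(X)$ embeds into $b(R)$.
\end{quote}
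If a well-order $X$ had this property, $F_e(X)$ would be ill-founded and yet embed into a well-order. So no well-order has it. This one fact says both that $F_e$ is a dilator and that $b(R)<F_e(\alpha)$.

The ingredients are classical. The $F_n$ are Shoenfield trees \cite{Shoenfield}, as in the usual proof that being a dilator is $\Pi^1_2$-complete. The diagonalization is modeled on the effective proof of Spector's boundedness theorem \cite{Spector}, and in particular on Rathjen's provable version \cite[Lemma 1.1]{Rathjen}, which \cite[\S2.2]{Jeon} relativizes to $R$ for another purpose. That recursive dilators bound suitably definable functions on ordinals goes back to Girard; see \cite{GN}, and see \cite{Kechris} for a tree proof in the $\Sigma^1_1$-bounded case. Proposition~\ref{prop:bound} is a provable bound of this kind. Our contribution is to obtain it by diagonalizing on the index of a predilator, and to observe that Theorem~\ref{thm:main} follows at once.

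\tableofcontents

\section{Preliminaries}

We code a linear order by the set $X\subseteq\bbN$ of all $\lag i,j\rag$ with $i\le_X j$. The pairing function is Cantor's, so $\lag i,j\rag\ge i,j$. The formulas $\LO(X)$ and $\WO(X)$ say that $X$ is a linear order and a well-order, respectively. Formulas have no free variables other than those displayed.

\subsection{Trees and normal forms}
We write $\{e\}^{X,w}(n){\uparrow}$ if program $e$ diverges on input $n$ with oracles $X\subseteq\bbN$ and $w\colon\bbN\to\bbN$. As usual, the first $m$ steps of a computation consult the oracles only below $m$.

\begin{theorem}[Kleene normal form] \label{thm:Kleene}
For every $\Sigma^1_1$-formula $\theta(X,n)$ there is a number $e$ such that
\[
    \ACA_0\vdash\forall X\,\forall n\,\bigl[\theta(X,n)\lr\exists w\ \{e\}^{X,w}(n){\uparrow}\bigr].
\]
\end{theorem}

This is \cite[Lemma V.1.4]{Simpson}, which puts $\theta$ into the form $\exists w\forall m\,P$ with $P$ decidable; the program $e$ searches for an $m$ at which $P$ fails.

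For finite sequences $s,t$ over a linear order $L$, the \emph{Kleene--Brouwer order} puts $s<_\KB t$ if $s$ properly extends $t$, or if $s$ is smaller at the first place where they differ. We recall the standard lemma about it.

\begin{lemma}[$\ACA_0$] \label{lem:KB}
A tree over a well-order has an infinite branch iff its Kleene--Brouwer order is ill-founded.
\end{lemma}
\begin{proof}
The initial segments of a branch descend. Conversely, let $s_0>_\KB s_1>_\KB\cdots$. If almost all $s_k$ extend $t$, then the entries $s_k(|t|)$ are eventually defined and non-increasing, hence eventually constant. So the set of such $t$, which contains the empty sequence, forms an infinite branch.
\end{proof}

\subsection{\texorpdfstring{$\Pi^1_2$}{Pi 1 2}-proof theory}
A \emph{predilator} is a functor $F$ on linear orders and embeddings, with a natural assignment of a finite set $\supp(\sigma)\subseteq A$ to each $\sigma\in F(A)$, that satisfies two conditions for all embeddings $f,f'\colon A\to A'$:
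\begin{enumerate}
    \item Each element of $F(A')$ whose support lies in the range of $f$ is in the range of $F(f)$.
    \item If $f\le f'$ pointwise, then $F(f)\le F(f')$ pointwise.
\end{enumerate}
It is a \emph{dilator}, written $\Dil(F)$, if it maps well-orders to well-orders. In second-order arithmetic $F$ is coded by its restriction to finite orders. By (1), this code and $A$ recursively determine $F(A)$ up to a canonical isomorphism; see \cite{Freund} for the coding.

For a $\Pi^1_2$-sound $T\supseteq\ACA_0$, the dilator $|T|_{\Pi^1_2}$ is, up to bi-embeddability, the sum of an $\omega$-enumeration of the recursive $F$ with $T\vdash\Dil(F)$ \cite[\S3]{AP}. These $F$ are closed under finite sums, so for every well-order $\alpha$, as an ordinal,
\begin{equation} \label{eq:sup}
    |T|_{\Pi^1_2}(\alpha)=\sup\{\otp F(\alpha)\mid F\text{ is recursive and }T\vdash\Dil(F)\}.
\end{equation}

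\subsection{\texorpdfstring{$\Pi^1_1[R]$}{Pi 1 1 R}-proof theory}
We follow \cite[\S2]{Jeon}. Let $R$ be the only solution of a $\Sigma^1_2$-formula $\phi(Z)$, and let $T$ prove that $\phi$ has at most one solution. Then $T[R]$ is $T+\exists Z\,\phi(Z)$. Inside a theory, $\chi(R)$ abbreviates $\forall Z[\phi(Z)\to\chi(Z)]$. An extension $U$ of $T[R]$ is \emph{$\Pi^1_1[R]$-sound} if $\chi(R)$ is true whenever $\chi$ is $\Pi^1_1$ and $U\vdash\chi(R)$.

For an oracle program $b$, the arithmetical formula $Y=b(Z)$ says that $b$ computes the characteristic function of $Y$ from the oracle $Z$. The $\Pi^1_1$-formula $\WO(b(Z))$ says that $b$ computes a well-order from $Z$. For a $\Pi^1_1[R]$-sound $U$, one defines
\[
    |U|_{\Pi^1_1[R]}=\sup\{\otp b(R)\mid U\vdash\WO(b(R))\}.
\]
An $R$-recursive well-order $\alpha$ always comes with a program $a$ such that $\alpha=a(R)$, and the axiom $\WO(\alpha)$ is $\WO(a(R))$.

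\subsection{Genedendrons}
A recursive \emph{genedendron} $(D,\varrho)$ \cite[\S6]{Jeon} assigns to each well-order $X$ a tree $D^*_X$ and a map $\varrho_X\colon D^*_X\to\bbN^{<\omega}$ that preserves extension of sequences. Both arise from recursive data by substituting elements of $X$ for ordinal parameters, so they are uniformly arithmetical in $X$. One calls $D_X$ \emph{ill-founded} if $D^*_X$ has an infinite branch $B$, and then puts $\varrho_X(B)=\bigcup_m\varrho_X(B{\restriction}m)$. This value is required to be the same for all well-orders $X$ and all branches $B$, and it is the real $R$ that $(D,\varrho)$ \emph{generates}. We will not need the remaining clauses of the definition, nor local well-foundedness.

Thus the $\Sigma^1_2$-definition of $R$ is $\exists X[\WO(X)\land\gamma_D(X,Z)]$, where $\gamma_D$ is the $\Sigma^1_1$-formula
\begin{equation} \label{eq:gammaD}
    \gamma_D(X,Z)\equiv\exists B\,[B\text{ is an infinite branch of }D^*_X\land\varrho_X(B)=Z].
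\end{equation}

\section{Diagonal predilators} \label{sec:diag}

For a linear order $A$, let $1+A$ be $A$ with a new least element $\bot$, and order $\bbN\times(1+A)$ lexicographically. A finite or infinite sequence $g$ in $1+A$ pulls the order of $A$ back to the set
\[
    X_g=\{\lag i,j\rag\mid\bot<g(i)\le g(j)\}\subseteq\bbN.
\]
The part of $X_g$ below $m$ depends only on $g{\restriction}m$, so the next definition makes sense and gives a tree.

\begin{definition}
$F_n(A)$ is the tree of all sequences $\lag(w(i),g(i))\mid i<m\rag$ over $\bbN\times(1+A)$ such that $\{n\}^{X_g,w}(n)$ does not halt within $m$ steps. We order it by $<_\KB$.
\end{definition}

\begin{lemma}[$\ACA_0$] \label{lem:Fn}
$F_n$ is a predilator, primitive recursive uniformly in $n$. For a well-order $A$, the order $F_n(A)$ is ill-founded iff $\{n\}^{X_g,w}(n){\uparrow}$ for some $g\colon\bbN\to1+A$ and $w\colon\bbN\to\bbN$.
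\end{lemma}
\begin{proof}
Let an embedding $f\colon A\to A'$ act on the entries from $A$ in a sequence, and let the support be the set of these entries. The action preserves $<_\KB$ and is monotone in $f$. It does not change $X_g$ or $w$, so a sequence is in $F_n(A)$ iff its image is in $F_n(A')$. This gives both functoriality and the support condition. Membership and order are decided by a bounded computation and finitely many comparisons in $A$.

The infinite branches of $F_n(A)$ are exactly the pairs $(w,g)$ with $\{n\}^{X_g,w}(n){\uparrow}$, so the last claim follows from Lemma~\ref{lem:KB}.
\end{proof}

Now we diagonalize.

\begin{proposition} \label{prop:bound}
For every $\Sigma^1_1$-formula $\psi(X,Y)$ there is a number $e$ for which $\ACA_0$ proves the following. If
\begin{equation} \label{eq:hyp}
    \forall X,Y\,[\WO(X)\land\psi(X,Y)\to\WO(Y)],
\end{equation}
then $F_e$ is a dilator, and $F_e(X)$ does not embed into $Y$ whenever $\WO(X)$ and $\psi(X,Y)$.
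\end{proposition}
\begin{proof}
Since $F_n(X)$ is uniformly recursive in $n$ and $X$, the formula
\[
    \theta(X,n)\equiv\LO(X)\land\exists Y\,[\psi(X,Y)\land F_n(X)\text{ embeds into }Y]
\]
is $\Sigma^1_1$. Take $e$ for $\theta$ from Theorem~\ref{thm:Kleene}, and reason in $\ACA_0$. Putting $n=e$ in that theorem and in Lemma~\ref{lem:Fn}, we get for every well-order $A$
\begin{equation} \label{eq:diag}
    F_e(A)\text{ is ill-founded}\iff\theta(X_g,e)\text{ for some }g\colon\bbN\to1+A.
\end{equation}

Assume \eqref{eq:hyp}. We claim that no well-order $X$ satisfies $\theta(X,e)$. If one did, then $F_e(X)$ would embed into some $Y$ that is a well-order by \eqref{eq:hyp}. But $X=X_g$ for the map $g\colon\bbN\to1+X$ that is the identity on the field of $X$ and $\bot$ elsewhere. So $F_e(X)$ would be ill-founded by \eqref{eq:diag}, a contradiction.

The claim is the non-embedding statement. To see that $F_e$ is a dilator, suppose that $F_e(A)$ is ill-founded for a well-order $A$, and take $g$ from \eqref{eq:diag}. Then $X_g$ is a linear order and $g$ embeds it into $A$. So $X_g$ is a well-order satisfying $\theta(X_g,e)$, contrary to the claim.
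\end{proof}

\section{Evaluating the proof-theoretic dilator}

We prove Theorem~\ref{thm:main} with an arbitrary $\Sigma^1_1$-formula in place of $\gamma_D$.

\begin{theorem} \label{thm:general}
Let $\gamma(X,Z)$ be $\Sigma^1_1$, and let $R$ be the only solution of
\[
    \phi(Z)\equiv\exists X\,[\WO(X)\land\gamma(X,Z)].
\]
Let $T\supseteq\ACA_0$ be $\Pi^1_2$-sound and prove that $\phi$ has at most one solution. If $\alpha$ is an $R$-recursive well-order and $\gamma(\alpha,R)$ holds, then
\[
    |T|_{\Pi^1_2}(\alpha)=|T[R]+\WO(\alpha)|_{\Pi^1_1[R]}.
\]
\end{theorem}
\begin{proof}
Write $\alpha=a(R)$ and $U=T[R]+\WO(\alpha)$. By provable uniqueness, both new axioms of $U$ follow in $T$ from $\phi(Z)\land\WO(a(Z))$. Hence, for every $\chi$,\footnote{The axiom `$R$ exists' is also rendered in \cite[\S7]{Jeon} as `the Kleene--Brouwer order of $D^*_X$ is ill-founded for some well-order $X$.' This too follows from $\phi(Z)$ when $\gamma=\gamma_D$, so the proof covers both readings.}
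\begin{equation} \label{eq:deduction}
    U\vdash\chi(R)\iff T\vdash\forall Z\,[\phi(Z)\land\WO(a(Z))\to\chi(Z)].
\end{equation}
If $\chi$ is $\Pi^1_1$, the sentence on the right is $\Pi^1_2$. So $U$ is $\Pi^1_1[R]$-sound, and $|U|_{\Pi^1_1[R]}$ is defined.

If $F$ is recursive and $T\vdash\Dil(F)$, then $U\vdash\WO(F(a(R)))$. By \eqref{eq:sup}, this gives $|T|_{\Pi^1_2}(\alpha)\le|U|_{\Pi^1_1[R]}$.

Conversely, let $U\vdash\WO(b(R))$, and consider the $\Sigma^1_1$-formula
\[
    \psi(X,Y)\equiv\exists Z\,[\gamma(X,Z)\land X=a(Z)\land Y=b(Z)].
\]
If $X$ is a well-order and $Z$ witnesses $\psi(X,Y)$, then $\phi(Z)$ and $\WO(a(Z))$ hold. So $T$ proves \eqref{eq:hyp}, by \eqref{eq:deduction}. Being $\Pi^1_2$, the sentence \eqref{eq:hyp} is also true. Take $e$ from Proposition~\ref{prop:bound}. Then $T\vdash\Dil(F_e)$. Moreover $R$ witnesses $\psi(\alpha,b(R))$, so the well-order $F_e(\alpha)$ does not embed into the well-order $b(R)$. Therefore
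\[
    \otp b(R)<\otp F_e(\alpha)\le|T|_{\Pi^1_2}(\alpha)
\]
by \eqref{eq:sup}. Taking the supremum over $b$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:general} to the formula $\gamma_D$ of \eqref{eq:gammaD}. Since $T$ proves that $(D,\varrho)$ is a genedendron, it proves that $\phi$ has at most one solution. Since $D_\alpha$ is ill-founded and $(D,\varrho)$ generates $R$, we have $\gamma_D(\alpha,R)$.
\end{proof}

Taking $\gamma(X,Z)\equiv(Z=\emptyset)$ gives Theorem~\ref{thm:AP} as well.

To apply Theorem~\ref{thm:main} to the hyperjump of $\emptyset$, one first needs a genedendron for it, which \cite[\S\S5--6]{Jeon} extracts from proof search in $\beta$-logic. With Theorem~\ref{thm:general} it is enough to write down a formula. Let $\prec_n$ be the $n$th primitive recursive binary relation, and represent the hyperjump by $\calO=\{n\mid\WO(\prec_n)\}$.

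\begin{corollary}
If $T\supseteq\ACA_0$ is $\Pi^1_2$-sound, then
\[
    |T+\text{`$\calO$ exists'}|_{\Pi^1_1[\calO]}=|T|_{\Pi^1_2}(\omega_1^\CK).
\]
\end{corollary}
\begin{proof}
Let $\gamma(X,Z)$ say that there is a sequence $\lag f_n\mid n\in\bbN\rag$ such that, for every $n$:
\begin{enumerate}
    \item If $n\in Z$, then $\prec_n$ is a linear order and $f_n$ embeds it into $X$.
    \item If $n\notin Z$ and $\prec_n$ is a linear order, then $f_n$ is an infinite descending sequence in it.
\end{enumerate}
Reason in $\ACA_0$. Clearly $\phi(Z)$ implies $Z=\calO$. Conversely, suppose that $\calO$ exists. The sum $\alpha=\sum_{n\in\calO}{\prec_n}$ is an $\calO$-recursive well-order, and the inclusions witness (1). For (2), $\calO$ decides uniformly in $n$ and $i$ whether $\prec_n$ is ill-founded below $i$. If $\prec_n$ is an ill-founded linear order, then such an $i$ exists, and each such $i$ has another one below it. Always choosing the numerically least one defines $f_n$. Thus $\gamma(\alpha,\calO)$ holds.

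So $\ACA_0$ proves $\phi(Z)\lr Z=\calO$, and $T[\calO]$ already proves $\WO(\alpha)$. The ordertype of $\alpha$ is $\omega_1^\CK$, since its finite partial sums are recursive and their ordertypes are cofinal in $\omega_1^\CK$. Now apply Theorem~\ref{thm:general}.
\end{proof}

For $T=\ACA_0$, the right-hand side is $\varepsilon_{\omega_1^\CK+1}$ by the computation of $|\ACA_0|_{\Pi^1_2}$ due to Aguilera and Pakhomov that is quoted in \cite[\S1]{Jeon}.

\section{Final remarks}

Proposition~\ref{prop:bound} puts no definability condition on $X$, so it describes the proof-theoretic dilator at every countable argument. For a $\Pi^1_2$-sound $T\supseteq\ACA_0$ and any well-order $X$ on a subset of $\bbN$,
\[
    |T|_{\Pi^1_2}(X)=\sup\{\otp Y\mid\psi(X,Y)\text{ for some $\Sigma^1_1$-formula $\psi$ with }T\vdash\eqref{eq:hyp}\}.
\]
Here $\ge$ follows from the proposition, and $\le$ follows from \eqref{eq:sup} by taking $\psi(X,Y)$ to be $Y=F(X)$. This is close in spirit to the extensional proof-theoretic dilator of Pakhomov and Walsh \cite{PW}, who work in a language with constants for all sets. From this viewpoint, the only role of the genedendron in Theorem~\ref{thm:main} is to make $R$ a $\Sigma^1_1$-function of $\alpha$.

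The construction in \cite[\S7]{Jeon} has one feature that ours lacks: it exhibits an embedding of $b(R)$ within $\ACA_0$. We refute the opposite embedding within $\ACA_0$, and then compare two well-orders in the metatheory. This makes no difference to Theorem~\ref{thm:main}, which is an equality of ordinals.

\end{document}
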